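\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nm}[1]{\left\Vert#1\right\Vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

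\title[Small fractional parts of systems of polynomials]{Halving Dirichlet's
  exponent: difference sets and small fractional parts of systems of
  polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11J54, 11J13, 11L15}
\keywords{Diophantine inequalities, simultaneous approximation, badly
  approximable systems, difference sets, exponential sums}

\begin{document}

\begin{abstract}
  For $\ell$ linear polynomials Dirichlet's theorem provides simultaneous
  small fractional parts with the exponent $1/\ell$. We show that a small
  proportion of non-linear polynomials halves this exponent. We construct
  fixed systems of $\ell$ linear and quadratic monomials with
  $\max_i\Vert f_i(n)\Vert\gg n^{-(1/2+o(1))/\ell}$ for every $n\geq1$.
  Conversely, we prove that the exponent $(1/2-o(1))/\ell$ is admissible in
  every degree, uniformly in the coefficients, if $o(\ell)$ of the
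  polynomials are non-linear. For this we extend a theorem of Maynard to
  iterated difference sets of arbitrary sets of $N^{1/2+\eps}$ integers in
  $[1,N]$. Here, too, the constant $1/2$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $\nm{x}$ for the distance from $x$ to $\Z$. Given real numbers
$\alpha_1,\ldots,\alpha_\ell$, Dirichlet's box principle shows that
\begin{equation}\label{dirichlet}
  \min_{1\leq n\leq N}\max_{1\leq i\leq\ell}\nm{\alpha_in}\ll N^{-1/\ell},
\end{equation}
and the existence of badly approximable vectors shows that the exponent
cannot be raised. The question of how much of \eqref{dirichlet} survives in
higher degree goes back to Hardy and Littlewood \cite{HL}.

For a single monomial $\xi n^k$ a positive exponent was first obtained by
Vinogradov \cite{Vin}. For $k=2$ Heilbronn \cite{Hei} reached
$\frac12-\eps$ and Zaharescu \cite{Zah} reached $\frac47-\eps$. It is
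conjectured that $1-\eps$ is admissible for every $k$, so that the degree
should play no role. General polynomials without constant term were treated
by Davenport \cite{Dav}. For later work see Baker \cite{Bak86,Bak16} and Hu
\cite{Hu}, who obtained the exponent $1/(k(k-1))-\eps$ in degree $k$.

Systems of polynomials were studied by Danicic \cite{Dan}, Cook \cite{Cook}
and Schmidt \cite{Sch}. Schmidt's lattice method leads to exponents of order
$\ell^{-2}$ for $\ell$ polynomials. L\^e and Spencer \cite{LS} applied it to
jointly intersective polynomials. Madritsch and Tichy \cite{MT} placed these
questions in the setting of multidimensional van der Corput and Heilbronn
sets and treated integer parts of pseudo-polynomials (see also Minelli
\cite{Min}). The correct order in $\ell$ was found by Maynard, who proved the
following

\begin{thm}[\cite{May}]\label{thm:maynard}
  For every $k\geq2$ there is a $c_k>0$ such that any real polynomials
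  $f_1,\ldots,f_\ell$ of degree at most $k$ without constant term satisfy
  \[\min_{1\leq n\leq N}\max_{1\leq i\leq\ell}\nm{f_i(n)}
    \ll_{k,\ell}N^{-c_k/\ell}.\]
\end{thm}

Lau \cite{Lau} showed that one can take $c_k$ of order $k^{-2}$. There are
two natural candidates for the true constant. A sequence of $N$ random points
on the torus is likely to enter a box of volume $N^{-1+\eps}$. This suggests
the value $1$, in line with \eqref{dirichlet} and with the conjecture on
$\xi n^k$. Estimates for individual exponential sums, on the other hand, do
not detect boxes of volume below $N^{-1/2}$ even if they exhibit square root
cancellation. This corresponds to the value $\frac12$.

We show that the loss of the factor $\frac12$ is inherent in the problem. It
occurs even if one fixes the polynomials and only asks for infinitely many
solutions. We also show that nothing more is lost, whatever the degree, as
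long as the non-linear polynomials are a small proportion of the system. For
such systems the optimal exponent is thus determined asymptotically.

The results are stated in Section \ref{sec:results}. Section
\ref{sec:squares} describes the underlying obstruction at a single scale.
Section \ref{sec:sums} contains the exponential sum estimates, and in Section
\ref{sec:difference} we use them to find small fractional parts in difference
sets. In Section \ref{sec:scales} we construct systems which are badly
approximable at all scales.

\section{Exponents of a system and statement of results}\label{sec:results}

All polynomials below have real coefficients and no constant term. We write
$e(x)=e^{2\pi ix}$, and $[1,N]$ stands for an interval of integers.

\begin{defi}
  A system of type $(r,t,k)$ is a tuple $\bff=(f_1,\ldots,f_\ell)$ of
  $\ell=r+t$ polynomials, $r$ of which have degree at most $1$, while the
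  remaining $t$ have degree at most $k$. We put
  $\nm{\bff(n)}=\max_i\nm{f_i(n)}$.

  The \emph{uniform exponent} $\eta(r,t,k)$ is the supremum of all $\eta$
  such that
  \[\min_{1\leq n\leq N}\nm{\bff(n)}\ll_{r,t,k,\eta}N^{-\eta}\]
  for all $N$ and all systems of this type. The \emph{asymptotic exponent}
  $\omega(r,t,k)$ is the supremum of all $\omega$ such that for every system
  of this type the inequality $\nm{\bff(n)}<n^{-\omega}$ has infinitely many
  solutions $n\in\N$.
\end{defi}

Applying the uniform bound to $\bff(dx)$, with $N$ large in terms of $d$, we
find solutions $n\geq d$. Hence $\eta(r,t,k)\leq\omega(r,t,k)$. For $t=0$
both exponents are equal to $1/\ell$. Our main result is the following

\begin{thm}\label{thm:main}
  Let $k\geq2$ and $0<\eps<1$. There are constants $t_0=t_0(\eps)$ and
  $C=C(k,\eps)$ such that for $t\geq t_0$, $r\geq Ct$ and $\ell=r+t$ we have
  \[\frac{1-\eps}{2\ell}\leq\eta(r,t,k)\leq\omega(r,t,k)
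    \leq\frac{1+\eps}{2\ell}.\]
  The two bounds for $\eta(r,t,k)$ hold as soon as $t\geq2$ and $r\geq Ct$.
\end{thm}

The upper bound comes from an explicit construction.

\begin{thm}\label{thm:bad}
  For every $\eps>0$ there are integers $t$ and $r_0$ with the following
  property. For each $r\geq r_0$ there exist real numbers
  $\alpha_1,\ldots,\alpha_r,\beta_1,\ldots,\beta_t$ and a constant $c>0$ such
  that
  \[\max\left(\nm{\alpha_1n},\ldots,\nm{\alpha_rn},
      \nm{\beta_1n^2},\ldots,\nm{\beta_tn^2}\right)
    \geq c\,n^{-\frac{1+\eps}{2r}}
    \qquad\text{for all }n\geq1.\]
\end{thm}

Since a system of type $(r,t,2)$ is also of type $(0,r+t,k)$, we obtain at
once

\begin{cor}
  For every $k\geq2$ we have
  $\limsup_{\ell\to\infty}\ell\,\omega(0,\ell,k)\leq\frac12$. In particular,
  Theorem \ref{thm:maynard} is false for $c_k>\frac12$, even if the implied
  constant may depend on the polynomials and the bound is only required for
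  infinitely many $N$.
\end{cor}

\begin{rem}
  The same restriction applies to the simultaneous results of \cite{LS} and
  \cite{MT}. For the former take the jointly intersective pair $x,x^2$. For
  the latter take the pseudo-polynomials $x^\theta$, $x^\theta+x$ and
  $x^\theta+x^2$ with a non-integral $\theta>1$, since $n$ and $n^2$ are
  differences of their integer parts.
\end{rem}

The lower bound in Theorem \ref{thm:main} uses the linear conditions only
through the number of their solutions. For $A\subset\Z$ let $sA-sA$ be the
set of all $a_1+\cdots+a_s-a_{s+1}-\cdots-a_{2s}$ with $a_i\in A$.

\begin{thm}\label{thm:difference}
  Let $k\geq2$, $s=\lceil k/2\rceil$ and $0<\eps\leq\frac12$. There is a
  $c=c(k,\eps)>0$ with the following property. Let $N\geq2$, let
  $A\subset[1,N]$ be any set with $|A|\geq N^{1/2+\eps}$, and let
  $f_1,\ldots,f_t$ be polynomials of degree at most $k$. Then
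  \[\min_{\substack{n\in sA-sA\\ n\geq1}}\ \max_{1\leq i\leq t}\nm{f_i(n)}
    \ll_{k,t,\eps}N^{-c/t}.\]
\end{thm}

When $A$ is an interval we recover Theorem \ref{thm:maynard}. For quadratic
polynomials the solution lies in the ordinary difference set $A-A$. The
second part of the next statement shows that the condition on $|A|$ cannot be
weakened to $|A|\gg N^{1/2}$, not even for one quadratic monomial.

\begin{prop}\label{prop:sharp}
  Let $r$ and $s$ be positive integers.
  \begin{enumerate}
  \item If $t\geq2$ and $k\geq2$, then $\eta(r,t,k)\leq1/(2r)$.
  \item For arbitrarily large $N$ there are a set $A\subset[1,N]$ with
    $|A|\gg_{r,s}N^{1/2}$ and a real $\beta$ such that
    $\nm{\beta n^2}\geq\frac12N^{-1/r}$ for all non-zero $n\in sA-sA$.
  \end{enumerate}
\end{prop}

\begin{rem}
  Several ideas in the proofs have been used before. The fact that a sum of
  small squares can vanish modulo $q$ only trivially is the standard
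  obstruction for quadratic forms in many variables (see Schinzel,
  Schlickewei and Schmidt \cite{SSS}). Encoding many small variables in one
  integer in order to exploit a sum of squares is the idea of Behrend
  \cite{Beh}. For a different problem in which a square root barrier recently
  turned out to be sharp, see Pohoata \cite{Poh}. The proof of Theorem
  \ref{thm:difference} follows Schmidt's lattice method \cite{Sch} and
  Maynard's principle \cite{May} that many of the large exponential sums must
  share a denominator. Qualitative results on polynomials along iterated
  differences are due to Bergelson and Zelada \cite{BZ}.
\end{rem}

\section{An obstruction from sums of squares}\label{sec:squares}

In the following lemma each linear condition has precision about $1/X$.
Together with only two quadratic conditions, each of them enforces
divisibility by a number of size $X^2$. This is the source of the factor
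$\frac12$.

\begin{lem}\label{lem:squares}
  Let $g,X$ and $C_1,\ldots,C_g$ be positive integers with $C_i\leq X^2$. Let
  $n_1,\ldots,n_g$ be integers with $\nm{n_i/C_i}\leq1/(2gX)$ for all $i$,
  and suppose that $C_i\nmid n_i$ for some $i$. Then $F=\sum_in_i^2/C_i$
  satisfies
  \[\nm{F}\geq X^{-2}\qquad\text{and}\qquad
    \max\left(\nm{F},\nm{XF}\right)>\frac1{2gX}.\]
\end{lem}

\begin{proof}
  Choose $x_i\equiv n_i\pmod{C_i}$ with $|x_i|\leq C_i/(2gX)$ and put
  $F_0=\sum_ix_i^2/C_i$. Then $F\equiv F_0\pmod1$. Not all $x_i$ vanish, so
  that $X^{-2}\leq F_0\leq1/(4g)$. Hence $\nm{F}=F_0\geq X^{-2}$. If
  $F_0\leq1/(2gX)$, then $1/X\leq XF_0\leq1/2$, and therefore
  $\nm{XF}\geq1/X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
  For a large integer $X$ choose distinct primes $C_1,\ldots,C_r$ in
  $(X^2/2,X^2]$. Put $N=C_1\cdots C_r$ and $\beta=\sum_i1/C_i$, and note that
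  $X^2<2N^{1/r}$. By Lemma \ref{lem:squares} with $g=r$ and $n_i=n$, the
  system
  \[\bff(x)=\left(x/C_1,\ldots,x/C_r,\ \beta x^2,\ X\beta x^2\right)\]
  satisfies $\nm{\bff(n)}>1/(2rX)\gg_rN^{-1/(2r)}$ for $1\leq n<N$. Adding
  zero polynomials if $t>2$, we get the first assertion.

  For the second one we cut $[0,1)^r$ into $(2rsX)^r$ equal cubes and sort
  the positive integers $a\leq N/s$ by the cube containing
  $(\{a/C_1\},\ldots,\{a/C_r\})$. The largest class $A$ has
  $\gg_{r,s}NX^{-r}\gg_rN^{1/2}$ elements. Every $n\in sA-sA$ satisfies
  $|n|<N$ and $\nm{n/C_i}\leq1/(2rX)$ for all $i$. If $n\neq0$, then Lemma
  \ref{lem:squares} gives $\nm{\beta n^2}\geq X^{-2}>\frac12N^{-1/r}$.
\end{proof}

\section{Exponential sum estimates for regular sets}\label{sec:sums}

In this section and the next we fix $k\geq2$, $s=\lceil k/2\rceil$ and a real
number $\sigma$ with $\frac12<\sigma\leq1$. In the present section all implied
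constants depend at most on $k$ and $\sigma$.

\begin{defi}
  A non-empty set $A\subset[1,L]$ is called \emph{regular} in $[1,L]$ if
  \[|A\cap P|\leq(|P|/L)^\sigma|A|\]
  for every finite arithmetic progression $P\subset\Z$.
\end{defi}

For a polynomial $f$ we consider the normalized sum
\[S_A(f)=\frac1{|A|^{2s}}\sum_{a_1,\ldots,a_{2s}\in A}
  e\bigl(f(a_1+\cdots+a_s-a_{s+1}-\cdots-a_{2s})\bigr).\]
Our goal is the following version of Weyl's inequality. It makes no assertion
about the linear coefficient.

\begin{prop}\label{prop:weyl}
  There is a constant $C_0=C_0(k,\sigma)\geq1$ with the following property.
  Let $A$ be regular in $[1,L]$, let $f(x)=\alpha_1x+\cdots+\alpha_kx^k$, and
  suppose that $|S_A(f)|\geq\delta$, where $0<\delta\leq\frac12$. Then there
  is a positive integer $q\leq\delta^{-C_0}$ such that
  \[\nm{q\alpha_j}\leq\delta^{-C_0}L^{-j}\qquad(2\leq j\leq k).\]
\end{prop}

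Let $\mu$ be the uniform probability measure on $A$, and let $\nu$ be the
distribution of $a-a'$ for independent $a,a'$ with distribution $\mu$. Then
$\nu$ is supported on $(-L,L)$, and by regularity
\begin{equation}\label{frostman}
  \mu(P)\leq(|P|/L)^\sigma\qquad\text{and}\qquad\nu(P)\leq(|P|/L)^\sigma
\end{equation}
for every finite progression $P$. We first study the multilinear sums
\[T_j(\beta)=\sum_{h_1,\ldots,h_j}\nu(h_1)\cdots\nu(h_j)\,
  e(\beta h_1\cdots h_j).\]
The Fourier transform of $\nu$ is non-negative, so that
$0\leq T_j(\beta)=T_j(-\beta)\leq1$. The case $j=2$ of the next lemma is a
variant of Vinogradov's classical bilinear estimate, and we prove it by
Gallagher's approach to the large sieve.

\begin{lem}\label{lem:multilinear}
  Let $A$ be regular in $[1,L]$, let $2\leq j\leq k$ and
  $0<\delta\leq\frac12$. If $T_j(\beta)\geq\delta$, then there is a positive
  integer $q\leq\delta^{-O(1)}$ with $\nm{q\beta}\leq\delta^{-O(1)}L^{-j}$.
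\end{lem}

\begin{proof}
  We begin with $j=2$. By Dirichlet's theorem $\beta=a/q+\theta$ with
  $(a,q)=1$, $1\leq q\leq L$ and $|\theta|\leq1/(qL)$. Put
  $\lambda=1+|\theta|L^2$ and $H=q\lambda$, so that $H\leq2L$. We claim that
  \begin{equation}\label{bilinear}
    T_2(\beta)\ll H^{1-2\sigma}.
  \end{equation}
  This suffices, because $\sigma>\frac12$, $q\leq H$ and
  $\nm{q\beta}\leq HL^{-2}$.

  By a cell we mean the intersection of a residue class modulo $q$ with an
  interval of length at most $3L/\lambda$. A cell has at most
  $3L/H+1\leq5L/H$ elements. By \eqref{frostman} its measure under $\mu$ or
  $\nu$ is at most $5H^{-\sigma}$. For $b$ modulo $q$ and real $y$ let
  \[G_b(y)=\sum_x\mu(x)\,e\left(\frac{abx}q+xy\right).\]
  Then $T_2(\beta)=\sum_h\nu(h)|G_h(\theta h)|^2$, and here
  $|\theta h|\leq\lambda/L$. We cover $[-\lambda/L,\lambda/L]$ by disjoint
  intervals $I\subset[-2\lambda/L,2\lambda/L]$ of length $1/L$. Since
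  $\min(2L,1/(|\theta|L))\leq3L/\lambda$, the integers $h\equiv b\pmod q$
  with $|h|<L$ and $\theta h\in I$ lie in one cell. Moreover
  \[\sup_I|G_b|^2\leq L\int_I|G_b|^2+2\int_I|G_bG_b'|
    \leq2L\int_I\left(|G_b|^2+|G_b'/L|^2\right).\]
  Consequently
  \begin{equation}\label{sobolev}
    T_2(\beta)\ll H^{-\sigma}L\sum_{b\bmod q}\int_{-2\lambda/L}^{2\lambda/L}
    \left(|G_b(y)|^2+|G_b'(y)/L|^2\right)\mathrm{d}y.
  \end{equation}
  Both $G_b$ and $G_b'/L$ have the shape $\sum_x\mu(x)w(x)e(abx/q+xy)$, where
  $|w(x)|\leq2\pi$ and $w$ does not depend on $b$. Let
  $\Phi(y)=(\sin\pi y)^2/(\pi y)^2$. Then $\Phi(yL/(4\lambda))\gg1$ on the
  range of integration, and
  \[\int_\R\Phi\left(\frac{yL}{4\lambda}\right)e(zy)\,\mathrm{d}y
    =\frac{4\lambda}L\max\left(0,1-\frac{4\lambda|z|}L\right).\]
  We insert this weight, extend the integral to $\R$, expand the squares and
  sum over $b$. The sum in \eqref{sobolev} is then seen to be
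  \[\ll\frac{q\lambda}L
    \sum_{\substack{x\equiv x'\ (\mathrm{mod}\ q)\\|x-x'|\leq L/(4\lambda)}}
    \mu(x)\mu(x')\ll\frac HL\,H^{-\sigma},\]
  because for fixed $x$ the variable $x'$ runs over a cell. This proves
  \eqref{bilinear}.

  Now assume the lemma for some $j\geq2$ and let $T_{j+1}(\beta)\geq\delta$.
  As $T_{j+1}(\beta)=\sum_h\nu(h)T_j(\beta h)$, we have
  $T_j(\beta h)\geq\delta/2$ on a set of $\nu$-measure at least $\delta/2$.
  By the induction hypothesis and the box principle there are
  $Q=\delta^{-O(1)}$ and a positive integer $q_0\leq Q$ such that the set
  \[\mathcal{H}=\left\{h\in\Z\colon|h|<L,\
      \nm{q_0\beta h}\leq QL^{-j}\right\}\]
  satisfies $\nu(\mathcal{H})\geq\rho:=\delta/(2Q)$. We may suppose that
  $L>\max(2Q,\rho^{-2})$, since otherwise the conclusion holds with $q=1$.
  Then $\nu(\{0\})\leq L^{-1/2}<\rho$, so $\mathcal{H}$ has a non-zero
  element.

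  Let $h,h'\in\mathcal{H}$ be non-zero and let $b,b'$ be the integers nearest
  to $q_0\beta h$ and $q_0\beta h'$. Then $|bh'-b'h|\leq2QL^{1-j}<1$. Thus
  all the fractions $b/h$ are equal to one reduced fraction $b_1/q_1$, and
  $\mathcal{H}\subset q_1\Z$. Let $q_1U$ be the largest element of the
  symmetric set $\mathcal{H}$. Then $\mathcal{H}$ lies in a progression with
  at most $3U$ terms, and \eqref{frostman} yields
  $3U/L\geq\rho^{1/\sigma}\geq\rho^2$. It follows that
  \[q_1\leq\frac LU\leq3\rho^{-2}\qquad\text{and}\qquad
    |q_0q_1\beta-b_1|=\frac{\nm{q_0\beta q_1U}}U\leq3Q\rho^{-2}L^{-j-1}.\]
  So $q=q_0q_1$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weyl}]
  We use induction on the degree $d\leq k$ of $f$. For $d\leq1$ we take
  $q=1$. Let $d\geq2$. As $d\leq2s$, we can fix $a_{d+1},\ldots,a_{2s}$ in
  such a way that the average over $a_1,\ldots,a_d$ in $S_A(f)$ has modulus
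  at least $\delta$. We apply Cauchy's inequality $d$ times, duplicating each
  of these variables once. The phase becomes a $d$-fold difference of $f$,
  namely $\pm d!\,\alpha_d(a_1-a_1')\cdots(a_d-a_d')$, and we get
  $T_d(d!\,\alpha_d)\geq\delta^{2^d}$. By Lemma \ref{lem:multilinear} there
  is a $Q=\delta^{-O(1)}$ such that
  \[\alpha_d=\frac aq+\theta,\qquad a\in\Z,\quad1\leq q\leq Q,\quad
    |\theta|\leq QL^{-d}.\]

  The function $e(an^d/q)$ has period $q$. It is therefore a combination of
  $q$ linear phases $e(\xi n)$ with coefficients of modulus at most $1$. Next
  let $\chi$ be a fixed smooth function which is supported in $(-2s,2s)$ and
  equal to $1$ on $[-s,s]$. The second derivative of
  $\chi(x)e(\theta L^dx^d)$ is $O(Q^2)$. Hence the moduli of its Fourier
  coefficients on $[-2s,2s]$ have sum $O(Q^2)$. Putting $x=n/L$ and
  multiplying the two expansions we obtain
  \[e(\alpha_dn^d)=\sum_\xi c_\xi\,e(\xi n)\quad\text{for }|n|\leq sL,
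    \qquad\sum_\xi|c_\xi|\ll Q^3.\]
  For some real $\xi$ the polynomial $f^*(x)=f(x)-\alpha_dx^d+\xi x$ thus
  satisfies $|S_A(f^*)|\gg\delta Q^{-3}$. The induction hypothesis for $f^*$
  provides a denominator $q^*\leq\delta^{-O(1)}$ for
  $\alpha_2,\ldots,\alpha_{d-1}$, and $qq^*$ serves for
  $\alpha_2,\ldots,\alpha_d$.
\end{proof}

\section{The case of difference sets}\label{sec:difference}

We deduce Theorem \ref{thm:difference} from a statement about arbitrary
lattices, which lends itself to induction on the dimension. Let $\Lambda$ be
a lattice of full rank in a Euclidean space and let $\Pi$ be its dual. We
measure $\Lambda$ by
\[\Delta(\Lambda)=\#\{\bp\in\Pi\colon|\bp|\leq1\}\geq1.\]
Any ball of radius $\frac12$ contains at most $\Delta(\Lambda)$ points of
$\Pi$, as one sees by taking differences. In dimension $t$ this gives
\begin{equation}\label{ballcount}
  \#\{\bp\in\Pi\colon|\bp|\leq u\}\ll_tu^t\Delta(\Lambda)\qquad(u\geq1).
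\end{equation}
With $C_0$ as in Proposition \ref{prop:weyl} we put $C_1=2C_0$ and
$C_2=16C_1$. It is essential that these constants do not depend on $t$.

\begin{thm}\label{thm:lattice}
  For all $t\geq0$ and $\kappa>0$ there is a $K=K(k,\sigma,t,\kappa)\geq2$
  with the following property. Let $\Lambda$ be a lattice of full rank in a
  Euclidean space $V$ of dimension $t$, and let
  $\bff(x)=\ba_2x^2+\cdots+\ba_kx^k$ with $\ba_j\in V$. If $A\subset[1,L]$
  and
  \begin{equation}\label{size}
    |A|\geq K\Delta(\Lambda)^{C_2}L^{\sigma+\kappa},
  \end{equation}
  then $\dist(\bff(n),\Lambda)\leq K$ for some non-zero $n\in sA-sA$.
\end{thm}

We need to know that fractions with distinct denominators have large sumsets.
The following lemma takes the place of the corresponding step in \cite{May}.

\begin{lem}\label{lem:expansion}
  Let $X$ and $Y$ be finite non-empty subsets of an abelian torsion group.
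  Suppose that the elements of $X$ have distinct orders, and that the order
  of each element of $X\cup Y\cup(X+Y)$ has at most $\tau$ divisors. Then
  \[|X+Y|\geq\frac{|X|^{1/2}}{6\tau^2}\,|Y|.\]
\end{lem}

\begin{proof}
  Let $M=2\tau|X|^{1/2}$, and call a positive integer popular if it divides
  the orders of at least $M$ elements of $X$. There are at most
  $\tau|X|/M=\frac12|X|^{1/2}$ popular integers. Since the orders are
  distinct, at most $\frac14|X|$ elements of $X$ have an order which is a
  product of two popular integers.

  Let $x$ be any other element of $X$, let $y\in Y$ and $z=x+y$. Since
  $\ord x$ divides $\ord y\cdot\ord z$, we have $\ord x=d'd''$ with
  $d'\mid\ord y$ and $d''\mid\ord z$. At least one of $d',d''$ is not
  popular. For given $y$ there are at most $\tau M$ elements of $X$ whose
  order is a multiple of a non-popular divisor of $\ord y$, and the same
  holds for given $z$. The pair $(x,y)$ is determined by $(x,z)$, and so
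  \[\tfrac34|X||Y|\leq\tau M\left(|Y|+|X+Y|\right)
    \leq4\tau^2|X|^{1/2}|X+Y|.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
  For $t=0$ it is enough that $|A|\geq2$. Let $t\geq1$, and assume the
  theorem for all smaller dimensions and all $\kappa$. Implied constants may
  depend on $k,\sigma,t,\kappa$, but not on $K$, which is taken sufficiently
  large. We abbreviate $\Delta=\Delta(\Lambda)$.

  \medskip\noindent\textbf{Step 1: Reduction to a regular set.}
  Choose a non-empty progression
  $P=\{x_0+dx\colon1\leq x\leq L^*\}\subset[1,L]$ for which
  $|A\cap P|/|P|^\sigma$ is maximal. Then
  $A^*=\{x\in[1,L^*]\colon x_0+dx\in A\}$ is regular in $[1,L^*]$. Since
  $|A^*|/(L^*)^\sigma\geq|A|/L^\sigma$ and $L^*\leq L$, the pair $(A^*,L^*)$
  satisfies \eqref{size}. Also $d\,(sA^*-sA^*)\subset sA-sA$. After replacing
  $\bff(x)$ by $\bff(dx)$ we may therefore assume that $A$ is regular in
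  $[1,L]$. We record that
  \begin{equation}\label{Llarge}
    L\geq|A|\geq K\Delta^{C_2}.
  \end{equation}

  \medskip\noindent\textbf{Step 2: Many large exponential sums.}
  We identify $V$ with $\R^t$ and fix a real Schwartz function $\psi\neq0$
  whose Fourier transform is supported in the ball $|\bp|\leq\frac12$. For
  suitable positive constants $c_0$ and $\rho$ depending only on $t$, the
  function $F(\bx)=c_0(\rho^2-|\bx|^2)\psi(\bx)^2$ has integral $1$. Its
  Fourier transform is bounded and supported in the unit ball. By Poisson
  summation
  \[\Theta(\bx):=\det\Lambda\sum_{\bv\in\Lambda}F(\bx+\bv)
    =1+\sum_{\substack{\bp\in\Pi\\0<|\bp|\leq1}}
    \widehat F(\bp)\,e(\bp\cdot\bx).\]
  We may assume that $\dist(\bff(n),\Lambda)>\rho$ for every non-zero
  $n\in sA-sA$, as otherwise there is nothing to prove. For these $n$ we have
  $\Theta(\bff(n))\leq0$. Let $n=a_1+\cdots+a_s-a_{s+1}-\cdots-a_{2s}$ with
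  independent $a_i$, uniformly distributed on $A$. The probability of $n=0$
  is at most $1/|A|$, and $\Theta(\mathbf{0})\ll\Delta$. By \eqref{Llarge} we
  get $\E\,\Theta(\bff(n))\leq\frac12$, whence
  \[\sum_{\substack{\bp\in\Pi\\0<|\bp|\leq1}}|S_A(\bp\cdot\bff)|\gg1.\]

  Arrange the terms in decreasing order. As $\sum R^{-2}$ converges, there is
  an $R$ with $1\leq R\leq\Delta$ such that the $R$-th term is $\gg R^{-2}$.
  Let $\mathcal{R}$ consist of the vectors $\bp$ belonging to the first $R$
  terms. By Proposition \ref{prop:weyl} there is a number $Q$ with
  \begin{equation}\label{Qsize}
    3\leq Q\ll R^{C_1},
  \end{equation}
  and for each $\bp\in\mathcal{R}$ an element
  $\phi(\bp)=(\phi_2(\bp),\ldots,\phi_k(\bp))$ of $(\Q/\Z)^{k-1}$ of order at
  most $Q$, such that
  \begin{equation}\label{approx}
    \nm{\bp\cdot\ba_j-\phi_j(\bp)}\leq QL^{-j}\qquad(2\leq j\leq k).
  \end{equation}

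  \medskip\noindent\textbf{Step 3: A common denominator.}
  Let $\mathcal{R}_1\subset\mathcal{R}$ contain exactly one vector for each
  value taken by $\ord\phi(\bp)$, and put $X=\phi(\mathcal{R}_1)$. Let $u$ be
  the largest integer with $Q^u\leq L^{1/2}$. By \eqref{Llarge} and
  \eqref{Qsize} we have $u\geq1$. Hence $L^{1/2}<Q^{2u}$, and
  \begin{equation}\label{root}
    \Delta^{1/u}\leq L^{1/(C_2u)}\leq Q^{4/C_2}\ll R^{1/4}.
  \end{equation}
  Suppose that $\bp_1+\cdots+\bp_u=\bp_1'+\cdots+\bp_u'$ with all summands in
  $\mathcal{R}_1$. The element $\sum_i(\phi(\bp_i)-\phi(\bp_i'))$ has order
  at most $Q^{2u}\leq L$. By \eqref{approx} each of its coordinates is within
  $2uQL^{-2}$ of $0$, and this is less than $1/L$ because $2u<Q^u$. So the
  element vanishes. In view of \eqref{ballcount}, the $u$-fold sumset of $X$
  therefore has $O(u^t\Delta)$ elements.

  Let $\tau$ be the maximal number of divisors of an integer in $[1,L]$. A
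  sum of at most $u$ elements of $X$ has order at most $Q^u\leq L$. Starting
  from $Y=\{0\}$ and applying Lemma \ref{lem:expansion} $u$ times, we find
  \[\left(\frac{|X|^{1/2}}{6\tau^2}\right)^u\ll u^t\Delta.\]
  Since $u^{t/u}\ll1$, this and \eqref{root} give $|X|\ll\tau^4R^{1/2}$.
  Consequently there are a $q\leq Q$ and a non-empty set
  $\mathcal{R}_2\subset\mathcal{R}$ with
  \begin{equation}\label{common}
    |\mathcal{R}_2|\gg R^{1/2}\tau^{-4},\qquad
    \ord\phi(\bp)=q\quad(\bp\in\mathcal{R}_2).
  \end{equation}

  \medskip\noindent\textbf{Step 4: Lowering the dimension.}
  Let $W\neq\{\mathbf{0}\}$ be the linear span of $\mathcal{R}_2$, let
  $\Pi_W=\Pi\cap W$, and let $B$ be the number of points of $\Pi_W$ in the
  unit ball. Since $B\geq|\mathcal{R}_2|$, we infer from \eqref{Qsize} and
  \eqref{common} that
  \begin{equation}\label{QB}
    Q\ll(\tau^4B)^{2C_1}.
  \end{equation}
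  Every ball of radius $\frac12$ in $W$ contains at most $B$ points of
  $\Pi_W$. Averaging over the centre shows that $\det\Pi_W\gg1/B$. Choose a
  basis $\bp_1,\ldots,\bp_w$ of $W$ from $\mathcal{R}_2$, and let $\Gamma$ be
  the lattice it generates. Then $1/B\ll\det\Gamma\leq1$, and the index
  $I=[\Pi_W:\Gamma]$ is $O(B)$. We put $d=qI$.

  By \eqref{approx} we have $\bp_i\cdot\ba_j\in\theta_{ij}+q^{-1}\Z$ with
  $|\theta_{ij}|\leq QL^{-j}$. Define $\be_j\in W$ by
  $\bp_i\cdot\be_j=\theta_{ij}$ for $1\leq i\leq w$. Cramer's rule gives
  $|\be_j|\ll BQL^{-j}$. As $I\Pi_W\subset\Gamma$, the linear form
  $\bp\mapsto d\,\bp\cdot(\ba_j-\be_j)$ takes integer values on $\Pi_W$. The
  group $\Pi_W$ is a direct summand of $\Pi$, so on $\Pi_W$ this form agrees
  with $\bp\mapsto\bp\cdot\bv_j$ for some $\bv_j\in\Lambda$. In other words,
  \[\ba_j=\ba_j'+\frac{\bv_j}d+\be_j\qquad\text{with }\ba_j'\in W^\perp.\]
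  With $\bff'(x)=\sum_j\ba_j'x^j$ and $\Lambda'=\Lambda\cap W^\perp$ we
  obtain
  \begin{equation}\label{transfer}
    \dist(\bff(n),\Lambda)\leq\dist(\bff'(n),\Lambda')+O(1)
    \qquad\text{if }d\mid n\text{ and }|n|\leq\frac L{BQ}.
  \end{equation}

  The lattice $\Lambda'$ has full rank in $W^\perp$, and its dual is the
  orthogonal projection of $\Pi$ to $W^\perp$. Take a point of this
  projection of norm at most $1$. Reducing modulo $\Gamma$ we find a preimage
  in $\Pi$ of norm at most $t+1$. Adding the points of $\Pi_W$ in the unit
  ball, we find $B$ preimages of norm at most $t+2$. By \eqref{ballcount}
  \begin{equation}\label{gain}
    \Delta(\Lambda')\ll\Delta/B.
  \end{equation}

  Finally we cut $[1,L]$ into $\lceil sBQ\rceil$ intervals of length at most
  $L/(sBQ)$, and each of these into residue classes modulo $d$. This produces
  $O(B^2Q^2)$ pieces. Let $A'$ be the largest intersection of $A$ with a
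  piece. All $n\in sA'-sA'$ satisfy the conditions in \eqref{transfer}. By
  \eqref{size}, \eqref{QB}, \eqref{gain} and the divisor bound
  $\tau^{16C_1}\ll L^{\kappa/2}$ we have
  \[|A'|\gg\frac{K\Delta^{C_2}L^{\sigma+\kappa}}{B^{4C_1+2}\,\tau^{16C_1}}
    \gg K\Delta(\Lambda')^{C_2}L^{\sigma+\kappa/2},\]
  where we used $4C_1+2\leq C_2$. If $K$ is large enough, the induction
  hypothesis with $\kappa/2$ applies to $\Lambda'$, $\bff'$ and $A'$. It
  yields a non-zero $n\in sA'-sA'$ with $\dist(\bff'(n),\Lambda')\ll1$, and
  \eqref{transfer} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:difference}]
  It suffices to find a non-zero $n$ of either sign. Indeed, $sA-sA$ is
  symmetric, and we can apply that result to the $2t$ polynomials
  $f_i(\pm x)$ and halve $c$. Since $|A|\geq2$, we may also assume that $N$
  is large.

  We take $\sigma=\frac12+\frac\eps2$, $\kappa=\frac\eps4$,
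  $c=\eps/(8C_2+8)$ and $\delta=N^{-c/t}$. Write $f_i(x)=\alpha_ix+g_i(x)$,
  where $g_i$ has no linear term. By the box principle there is a subset
  $A_1\subset A$ with $|A_1|\gg_tN^{-c}|A|$ such that
  $\nm{\alpha_i(a-a')}\leq\delta$ for all $a,a'\in A_1$ and all $i$. The
  lattice $\Lambda=\delta^{-1}\Z^t$ has $\Delta(\Lambda)\ll_tN^c$. So $A_1$
  satisfies \eqref{size} with $L=N$. Theorem \ref{thm:lattice}, applied to
  $\delta^{-1}(g_1,\ldots,g_t)$, gives a non-zero $n\in sA_1-sA_1$ with
  $\nm{g_i(n)}\leq K\delta$ for all $i$. Hence
  $\nm{f_i(n)}\leq(K+s)\delta$.
\end{proof}

\section{Systems which are badly approximable at all scales}
\label{sec:scales}

The system of Section \ref{sec:squares} has rational coefficients, so it
vanishes modulo $1$ on the multiples of its denominator. To prove Theorem
\ref{thm:bad} we combine infinitely many such systems. Each of them acts on
the multiples of the previous denominators and enforces divisibility by a
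further factor. Our coefficients will be infinite series, and as $n$ grows
they are withdrawn from the old systems and assigned to new ones.

In order not to lose a constant factor in the exponent, nearly all linear
coefficients have to work at full strength at every scale. We therefore need
a version of Lemma \ref{lem:squares} from which coefficients can be withdrawn
in such a way that the remaining ones share the load equally. The set system
which achieves this is the one behind reservoir sampling \cite{Vit}; compare
also consistent hashing \cite{Kar}.

\begin{lem}\label{lem:sharing}
  Let $g$ and $K$ be positive integers and let $\eps>0$. There is an integer
  $Q\geq2$ such that for every positive integer $w$ there are numbers
  \begin{align*}
    a_{i,u}(w)&\in Q^{-w}\Z\cap[0,1)&&(1\leq i\leq g,\ 1\leq u\leq K),\\
    b_\nu(w)&\in Q^{-2w}\Z\cap[0,1)&&(1\leq\nu\leq K(K+1))
  \end{align*}
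  with the following property. If $1\leq m\leq K$ and if the integer $n$
  satisfies
  \begin{equation}\label{gate}
    \max\left(\nm{a_{i,u}(w)n},\nm{b_\nu(w)n^2}\right)
    \leq\frac1{2g}\,Q^{-\frac{(1+\eps)w}{2gm}}
  \end{equation}
  for all $i$, all $\nu$ and all $u\leq m$, then $Q^w\mid n$.
\end{lem}

\begin{proof}
  Let $\Omega$ be the set of the $K!$ integer sequences $z=(z_1,\ldots,z_K)$
  with $1\leq z_u\leq u$. For $1\leq u\leq m\leq K$ we put
  \[\Omega_u=\{z\in\Omega\colon z_u=1\},\qquad
    \Omega_{u,m}=\Omega_u\setminus(\Omega_{u+1}\cup\cdots\cup\Omega_m).\]
  Then $\Omega_1=\Omega$, and the cardinality
  \[|\Omega_{u,m}|=\frac{K!}u\prod_{v=u+1}^m\frac{v-1}v=\frac{K!}m\]
  does not depend on $u$. Choose an integer $Z$ so large that there are $gK!$
  distinct primes $p_{i,z}$ ($1\leq i\leq g$, $z\in\Omega$) between
  $Z^{2/(1+\eps)}$ and $Z^2$, and let $Q$ be their product. Given $w$, we
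  write $P_i(E)=\prod_{z\in E}p_{i,z}^w$ for $E\subset\Omega$, and
  $X_m=Z^{wK!/m}$. Thus $X_m$ is an integer with
  \begin{equation}\label{Xm}
    P_i(\Omega_{u,m})\leq X_m^2\qquad\text{and}\qquad
    X_m\leq Q^{\frac{(1+\eps)w}{2gm}}.
  \end{equation}
  We define
  \[a_{i,u}(w)=\frac1{P_i(\Omega_u)},\qquad
    \gamma_{u,m}=\sum_{i=1}^g\frac{P_i(\Omega_{u,m})}{P_i(\Omega_u)^2},\]
  and we let the $b_\nu(w)$ be the fractional parts of the numbers
  $\gamma_{u,m}$ and $X_m\gamma_{u,m}$ with $1\leq u\leq m\leq K$.

  Assume \eqref{gate}. We show for $u=m,m-1,\ldots,1$ in turn that
  $P_i(\Omega_u)\mid n$ for all $i$. If this is known for the indices
  $u+1,\ldots,m$, then $n_i=n/P_i(\Omega_u\setminus\Omega_{u,m})$ is an
  integer. With $C_i=P_i(\Omega_{u,m})$ we have
  \[a_{i,u}(w)\,n=\frac{n_i}{C_i}\qquad\text{and}\qquad
    \gamma_{u,m}\,n^2=\sum_{i=1}^g\frac{n_i^2}{C_i}.\]
  By \eqref{Xm} the right-hand side of \eqref{gate} is at most $1/(2gX_m)$.
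  So Lemma \ref{lem:squares} with $X=X_m$ forces $C_i\mid n_i$ for all $i$,
  that is $P_i(\Omega_u)\mid n$. For $u=1$ this means that $Q^w\mid n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bad}]
  Let $0<\eps\leq\frac1{10}$. It is enough to reach the exponent
  $(1+O(\eps))/(2r)$ with an absolute implied constant.

  \medskip\noindent\textbf{Step 1: The parameters.}
  Put $\mu=1+\eps$, and let $K$ be the least positive integer with
  $\mu^{1-K}\leq\eps^2/8$. Let $g\geq1/\eps$ be an integer, and put
  \[R=\frac{gK}\eps,\qquad D=\lceil\eps^2R\rceil,\qquad
    w_j=\lceil\mu^j\rceil,\qquad W_j=w_0+\cdots+w_{j-1}\quad(j\geq0).\]
  We have $W_j\sim\mu^j/\eps$ as $j\to\infty$. Further let
  \begin{align*}
    m_a&=\lceil K\mu^{-a}\rceil&&(0\leq a<K),\\
    \pi_u&=1+\#\{0\leq a<K\colon m_a\geq u\}&&(1\leq u\leq K),\\
    \varpi_d&=\lceil\log_2(8R/d)\rceil&&(1\leq d\leq D).
  \end{align*}
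  The sequence $m_a$ is non-increasing, and therefore
  \begin{equation}\label{period}
    \pi_u\geq a+2\qquad\text{whenever }u\leq m_a.
  \end{equation}

  \medskip\noindent\textbf{Step 2: The coefficients.}
  Let $Q$, $a_{i,u}$ and $b_\nu$ be given by Lemma \ref{lem:sharing}. As
  linear coefficients we take all the numbers
  \[\alpha_{i,u,c}=\sum_{\substack{j\geq0\\j\equiv c\ (\mathrm{mod}\ \pi_u)}}
    \frac{a_{i,u}(w_j)}{Q^{W_j}}
    \qquad\text{and}\qquad
    \xi_{d,c}=\sum_{\substack{v\geq0\\v\equiv c\ (\mathrm{mod}\ \varpi_d)}}
    Q^{-d2^v},\]
  and as quadratic coefficients we take all the numbers
  \[\beta_{\nu,c}=\sum_{\substack{j\geq0\\j\equiv c\ (\mathrm{mod}\ K+1)}}
    \frac{b_\nu(w_j)}{Q^{2W_j}}.\]
  In each case $c$ runs through the residue classes of the modulus in
  question. The number of quadratic coefficients is $t=K(K+1)^2$, which
  depends only on $\eps$. The number of the $\alpha_{i,u,c}$ is
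  \[g\sum_{u=1}^K\pi_u=g\left(K+\sum_{a=0}^{K-1}m_a\right)
    \leq g\left(2K+\frac{K\mu}\eps\right)=(1+3\eps)R.\]
  Since $D!\geq(D/3)^D$ and $\eps^2R\leq D\leq2\eps^2R$, the number of the
  $\xi_{d,c}$ is
  \[\sum_{d=1}^D\varpi_d\leq D\left(1+\log_2\frac{24R}D\right)\ll\eps R.\]
  So there are at most $(1+C_3\eps)R$ linear coefficients, with an absolute
  constant $C_3$. Given $r\geq r_0(\eps)$, we choose $g$ maximal subject to
  $(1+C_3\eps)R\leq r$ and fill up the list with zeros. Then
  \begin{equation}\label{rR}
    r=(1+O(\eps))R.
  \end{equation}

  Now let $n$ be large in terms of all these parameters. We define $J$, $y$
  and $\delta$ by
  \[Q^{W_J}\leq n<Q^{W_{J+1}},\qquad y=\frac{\mu^J}{2gK},\qquad
    \delta=Q^{-(1+2\eps)y}.\]
  For every fixed integer $i$ we have $W_{J+i}\sim2\mu^iRy$ as $n\to\infty$.
  Since $w_{J+1}\geq2y$, we also have
  \begin{equation}\label{tail}
    2nQ^{-W_{J+2}}\leq2Q^{-w_{J+1}}\leq\delta.
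  \end{equation}
  Suppose that all the numbers $\nm{\alpha_{i,u,c}n}$, $\nm{\xi_{d,c}n}$ and
  $\nm{\beta_{\nu,c}n^2}$ are at most $\delta$. We shall deduce that
  $Q^{W_{J+1}}\mid n$, which is impossible.

  \medskip\noindent\textbf{Step 3: The low digits.}
  We first show that $Q^{W_{J-K+1}}\mid n$. Let $h=2^v$ be the power of two
  with $y/2<h\leq y$. Let $1\leq d\leq D$ and $c\equiv v\pmod{\varpi_d}$. The
  terms of $\xi_{d,c}$ with index at most $v$ add up to $UQ^{-dh}$ with an
  integer $U\equiv1\pmod Q$. In the remaining terms the exponent of $1/Q$ is
  at least
  \[dh2^{\varpi_d}\geq8Rh>4Ry\geq W_{J+2},\]
  so their sum is at most $2Q^{-W_{J+2}}$. By \eqref{tail} we get
  \[\nm{UnQ^{-dh}}\leq2\delta<Q^{-h}.\]
  If $Q^{(d-1)h}\mid n$, then $UnQ^{-dh}$ is an integer multiple of $Q^{-h}$.
  It must then be an integer, so that $Q^{dh}\mid n$. By induction
  $Q^{Dh}\mid n$. This proves our claim, because $Dh>\eps^2Ry/2$, whereas
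  $W_{J-K+1}\sim2\mu^{1-K}Ry\leq\eps^2Ry/4$.

  \medskip\noindent\textbf{Step 4: The high digits.}
  Let $j=J-a$ with $0\leq a<K$, and assume that $n=Q^{W_j}n'$ with an integer
  $n'$. We show that $Q^{W_{j+1}}\mid n$. Let $u\leq m_a$ and
  $c\equiv j\pmod{\pi_u}$, and consider the series for $\alpha_{i,u,c}\,n$.
  Its terms with index $j'<j$ lie in $nQ^{-W_{j'+1}}\Z$ and are thus
  integers. The term with index $j$ is $a_{i,u}(w_j)n'$. By \eqref{period}
  all later terms have index at least $J+2$, so by \eqref{tail} they
  contribute at most $\delta$. The same reasoning applies to
  $\beta_{\nu,c}\,n^2$ with $c\equiv j\pmod{K+1}$, since $K+1\geq a+2$. Hence
  \[\max\left(\nm{a_{i,u}(w_j)n'},\nm{b_\nu(w_j)(n')^2}\right)\leq2\delta\]
  for all $i$, all $\nu$ and all $u\leq m_a$. On the other hand
  $w_j/(2gm_a)\leq y+1$ by the choice of $m_a$. As $y$ is large, this gives
  \[2\delta\leq\frac1{2g}\,Q^{-\frac{(1+\eps)w_j}{2gm_a}}.\]
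  Lemma \ref{lem:sharing} with $m=m_a$ now shows that $Q^{w_j}\mid n'$, as
  required.

  Starting from Step 3 and applying Step 4 for $j=J-K+1,\ldots,J$, we arrive
  at the contradiction $Q^{W_{J+1}}\mid n$. Thus for every large $n$ the
  maximum in the theorem exceeds $\delta$. Since $n\geq Q^{W_J}$ and
  $W_J\sim2Ry$, we have
  \[\delta\geq n^{-\frac{1+3\eps}{2R}},\]
  and by \eqref{rR} the exponent is $(1+O(\eps))/(2r)$. Finally, $\xi_{1,0}$
  is irrational, because its expansion in base $Q$ is not eventually
  periodic. So the maximum never vanishes, and the finitely many remaining
  $n$ are covered by the choice of the constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  We start with the lower bound. Consider a system of type $(r,t,k)$ with
  linear members $\alpha_1x,\ldots,\alpha_rx$. Let $N$ be large,
  $M=\lfloor N/s\rfloor$ and $\delta=M^{-(1-\eps)/(2r)}$. By the box
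  principle there is a set $A\subset[1,M]$ with
  $|A|\gg_r\delta^rM=M^{1/2+\eps/2}$ such that
  $\nm{\alpha_i(a-a')}\leq\delta$ for all $a,a'\in A$ and all $i$. Every
  positive $n\in sA-sA$ then satisfies $n\leq N$ and
  $\nm{\alpha_in}\leq s\delta$. We apply Theorem \ref{thm:difference}, with
  $\eps/4$ in place of $\eps$, to $A$ and the other $t$ polynomials. With
  $c=c(k,\eps/4)$ we obtain
  \[\eta(r,t,k)\geq\min\left(\frac{1-\eps}{2r},\frac ct\right),\]
  and this is at least $(1-\eps)/(2\ell)$ if $r\geq t/c$.

  For the upper bounds let $t_0\geq2$ and $r_0$ be the integers provided by
  Theorem \ref{thm:bad} for $\eps/3$, and take $C=\max(1/c,r_0,3/\eps)$. If
  $r\geq Ct$, then $\ell\leq(1+\eps/3)r$. For $t\geq t_0$ we add zero
  polynomials to the system of Theorem \ref{thm:bad} and get
  \[\omega(r,t,k)\leq\frac{1+\eps/3}{2r}\leq\frac{1+\eps}{2\ell}.\]
  For $t\geq2$ the same bound for $\eta(r,t,k)$ follows from Proposition
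  \ref{prop:sharp}.
\end{proof}

\section*{Final remarks}

The upper bound $(\frac12+o(1))/\ell$ holds for general systems of $\ell$
polynomials of degree at most $k$, but we have proved the matching lower bound
only when $o(\ell)$ of them are non-linear. We expect that
$\ell\,\eta(0,\ell,k)\to\frac12$ for every $k\geq2$. This remains open even
for $k=2$, and Theorem \ref{thm:main} does not cover the case $t=1$ either.

Our constructions depend on having both $n$ and $n^2$ available. They do not
affect the conjecture on $\xi n^k$, nor its analogue for systems
$\xi_1n^k,\ldots,\xi_\ell n^k$ of monomials of one degree. They do show that
no argument for the exponent $1/\ell-\eps$ for such systems can extend to
arbitrary polynomials.

\begin{thebibliography}{99}

\bibitem{Bak86} R.~C. Baker, \emph{Diophantine inequalities}, London Math.
  Soc. Monogr. (N.S.) 1, Oxford University Press, 1986.

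\bibitem{Bak16} R.~C. Baker, \emph{Small fractional parts of polynomials},
  Funct. Approx. Comment. Math. \textbf{55} (2016), 131--137.

\bibitem{Beh} F.~A. Behrend, \emph{On sets of integers which contain no three
    terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A.
  \textbf{32} (1946), 331--332.

\bibitem{BZ} V.~Bergelson and R.~Zelada, \emph{Iterated differences sets,
    Diophantine approximations and applications}, J. Combin. Theory Ser. A
  \textbf{184} (2021).

\bibitem{Cook} R.~J. Cook, \emph{On the fractional parts of a set of points},
  Mathematika \textbf{19} (1972), 63--68.

\bibitem{Dan} I.~Danicic, \emph{On the fractional parts of $\theta x^2$ and
    $\phi x^2$}, J. London Math. Soc. \textbf{34} (1959), 353--357.

\bibitem{Dav} H.~Davenport, \emph{On a theorem of Heilbronn}, Quart. J. Math.
  Oxford Ser. (2) \textbf{18} (1967), 339--344.

\bibitem{HL} G.~H. Hardy and J.~E. Littlewood, \emph{Some problems of
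    Diophantine approximation}, Acta Math. \textbf{37} (1914), 155--191.

\bibitem{Hei} H.~Heilbronn, \emph{On the distribution of the sequence
    $n^2\theta\pmod1$}, Quart. J. Math. Oxford Ser. \textbf{19} (1948),
  249--256.

\bibitem{Hu} X.~Hu, \emph{Improved Weyl bounds on short intervals}, preprint
  (2026), arXiv:2609.02478.

\bibitem{Kar} D.~Karger, E.~Lehman, T.~Leighton, R.~Panigrahy, M.~Levine and
  D.~Lewin, \emph{Consistent hashing and random trees}, Proc. 29th ACM
  Symposium on Theory of Computing (1997), 654--663.

\bibitem{Lau} C.~F. Lau, \emph{Simultaneously small fractional parts of
    polynomials}, preprint (2024), arXiv:2407.01611.

\bibitem{LS} T.~H. L\^e and C.~V. Spencer, \emph{Intersective polynomials and
    Diophantine approximation}, Int. Math. Res. Not. IMRN (2014), no.~5,
  1153--1173.

\bibitem{MT} M.~G. Madritsch and R.~F. Tichy, \emph{Multidimensional van der
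    Corput sets and small fractional parts of polynomials}, Mathematika
  \textbf{65} (2019), 400--435; arXiv:1606.03049.

\bibitem{May} J.~Maynard, \emph{Simultaneous small fractional parts of
    polynomials}, Geom. Funct. Anal. \textbf{31} (2021), 150--179;
  arXiv:2011.12275.

\bibitem{Min} P.~Minelli, \emph{On small fractional parts of polynomial-like
    functions}, preprint (2021), arXiv:2104.03232.

\bibitem{Poh} C.~Pohoata, \emph{The sharp exponent for the minimal distance
    problem}, preprint (2026), arXiv:2607.20422.

\bibitem{SSS} A.~Schinzel, H.-P. Schlickewei and W.~M. Schmidt, \emph{Small
    solutions of quadratic congruences and small fractional parts of
    quadratic forms}, Acta Arith. \textbf{37} (1980), 241--248.

\bibitem{Sch} W.~M. Schmidt, \emph{Small fractional parts of polynomials},
  CBMS Regional Conf. Ser. in Math. 32, Amer. Math. Soc., 1977.

\bibitem{Vin} I.~M. Vinogradov, \emph{Analytischer Beweis des Satzes \"uber
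    die Verteilung der Bruchteile eines ganzen Polynoms}, Bull. Acad. Sci.
  USSR (6) \textbf{21} (1927), 567--578.

\bibitem{Vit} J.~S. Vitter, \emph{Random sampling with a reservoir}, ACM
  Trans. Math. Software \textbf{11} (1985), 37--57.

\bibitem{Zah} A.~Zaharescu, \emph{Small values of $n^2\alpha\pmod1$}, Invent.
  Math. \textbf{121} (1995), 379--388.

\end{thebibliography}

\end{document}
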